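\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathfrak V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Global dynamics without symmetry for the generalized\\
Boussinesq equation with large powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized good Boussinesq equation on the line with
focusing nonlinearity $|u|^pu$, where $p$ exceeds an absolute constant.
The data lie in the energy space and have no symmetry. We prove that for
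every speed $|c|<1$ the traveling wave is the exact scattering threshold
of its potential well. At $c=0$ this settles, for these powers, the
problem of scattering below the ground-state energy for general data.
We also obtain the optimal logarithmic bound for the scattering norm and
describe the dynamics at the threshold. For $c^2\le p/(p+5)$ we classify
all solutions whose action is at most slightly above that of the wave.
In each time direction they scatter, blow up in finite time, or remain
near the orbit of the wave, and all nine combinations occur. The proof
rests on one observation: throughout the potential well, the nonlinear
flow is a time change of the free flow up to a relative error of order
$p^{-1/2}$ in weak norms. This produces a bounded, translation-invariant
functional which is monotone in the whole well. No critical element has
to be constructed, and no spatial center has to be followed.
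\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model and setting}
Equations of Boussinesq type describe long dispersive waves which can
travel in both directions. We are concerned with the focusing model
\begin{equation}\tag{GBQ}\label{GBQ}
\partial_t^2u-\partial_x^2u+\partial_x^4u+\partial_x^2f(u)=0,
\qquad f(u)=|u|^pu,
\end{equation}
for a real function $u$ on the line. We write it as the system
\begin{equation}\label{sys}
\partial_tu=\partial_xv,\qquad
\partial_tv=\partial_x\bigl(-\partial_x^2u+u-f(u)\bigr)
\end{equation}
for $\vec u=(u,v)$ in $X^1=H^1(\R)\times L^2(\R)$, and we denote the
free group by $\U(t)$. The Cauchy problem is locally well posed in $X^1$,
and the norm of a solution tends to infinity at any finite endpoint of
its lifespan $(T^-,T^+)$ \cite{Liu93,CGS}. The energy and the momentum
\[
E(\vec u)=\frac12\|\vec u\|_{X^1}^2-\frac1{p+2}\|u\|_{L^{p+2}}^{p+2},
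\qquad \mathcal P(\vec u)=\int_\R uv\,dx
\]
are constant in time.

For each $|c|<1$ there is a traveling wave $\vec Q_c(x-ct)$, where
$\vec Q_c=(Q_c,-cQ_c)$ and
\[
Q_c(x)=(1-c^2)^{1/p}Q\bigl(\sqrt{1-c^2}\,x\bigr),\qquad
Q(x)=\Bigl(\frac{p+2}2\Bigr)^{1/p}\operatorname{sech}^{2/p}\frac{px}2 .
\]
We put $\vec Q=\vec Q_0=(Q,0)$. The profile $\vec Q_c$ is a critical point
of the action $S_c=E+c\mathcal P$, whose Nehari functional is
\[
K_c(\vec u)=\|\partial_xu\|_{L^2}^2+(1-c^2)\|u\|_{L^2}^2
+\|v+cu\|_{L^2}^2-\|u\|_{L^{p+2}}^{p+2}.
\]
Bona and Sachs \cite{BS} proved that the wave is orbitally stable when
$p/4<c^2<1$. Liu \cite{Liu93} showed that it is unstable at every speed
when $p\ge4$. Instability by blow-up was established by Liu \cite{Liu95}
for $c=0$, and by Liu, Ohta and Todorova \cite{LOT} for $c^2<p/(2p+4)$.
Maul\'en \cite{Ma} constructed a center-stable manifold of $\vec Q$ among
solutions with $u$ even and $v$ odd.

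\subsection{Main results}
Our question is whether the traveling waves determine the long-time
behavior of all solutions whose action does not much exceed theirs.

For Schr\"odinger and Klein--Gordon equations, results of this kind rest
on the concentration--compactness method of Kenig and Merle \cite{KM} and
on the one-pass theorem of Nakanishi and Schlag \cite{NSbook}. Without
symmetry, the minimal nonscattering solution may move. A Galilean or
Lorentz transformation then brings it to rest \cite{DHR,NSnonrad}.
Equation \eqref{GBQ} has no such transformation. Substitutes have been
found for some other models, but the argument of Inui, Komada and
Nishimura \cite{IKN} for the fourth-order Schr\"odinger equation needs at
least two space dimensions. The monotonicity formula of Tao \cite{Tao}
and the recent focusing results \cite{ZLL,gKdV1,gKdV2} concern generalized
KdV equations, whose linear waves all travel in one direction.

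For \eqref{GBQ}, Li, Wang and Zhang \cite{LWZ} classified the even
solutions with energy at most slightly above $E(\vec Q)$, for
$p>6-\varrho$ with some $\varrho>0$. For general data with $K_0>0$ they
proved scattering below $c_*E(\vec Q)$, where $c_*$ is slightly larger
than $1/2$. They left the rest of the potential well as an open problem.
For $p>6$, Li and Wang \cite{LW} then treated general data in a small
$X^1$ neighborhood of the standing waves. They compare such solutions
with one even reference solution. In this way they avoid two statements
which remained unproved for general data, namely scattering below
$E(\vec Q)$ and the one-pass theorem for positive exits.

We prove both statements for large powers, and we obtain the
classification in the whole energy region. The same proof applies to
moving waves. Let
\[
\Sigma_c=\{\pm\vec Q_c(\cdot-a):a\in\R\}.
\]

\begin{thm}[Global classification without symmetry]\label{thm1}
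There is an absolute constant $p_0$ with the following property. For every
real $p\ge p_0$ there are $\varepsilon_0,C>0$ such that, if
$c^2\le p/(p+5)$, $0<\varepsilon\le\varepsilon_0$, and $\vec u_0\in X^1$
satisfies
\[
S_c(\vec u_0)<S_c(\vec Q_c)+\varepsilon^2,
\]
then the solution has exactly one of the following forward behaviors.
\begin{enumerate}
\item[\textup{(1)}] Scattering: $T^+=\infty$, and
$\|\vec u(t)-\U(t)\vec u_+\|_{X^1}\to0$ as $t\to\infty$ for some
$\vec u_+\in X^1$.
\item[\textup{(2)}] Blow-up: $T^+<\infty$.
\item[\textup{(3)}] Trapping: $T^+=\infty$, and
$\dist_{X^1}(\vec u(t),\Sigma_c)\le C\varepsilon$ for all large $t$.
\end{enumerate}
The same holds backward in time. Each of the nine pairs of forward and
backward behaviors is realized by data arbitrarily close to $\vec Q_c$.
\end{thm}

For $c=0$ the only hypothesis is $E(\vec u_0)<E(\vec Q)+\varepsilon^2$.
The scattering part of the theory needs no restriction on the speed, and
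one constant $p_0$ serves for all $|c|<1$.

\begin{thm}[Dynamics below and at the threshold]\label{thm2}
Let $p\ge p_0$, $|c|<1$ and $\vec u_0\in X^1$.
\begin{enumerate}
\item[\textup{(1)}] If $S_c(\vec u_0)<S_c(\vec Q_c)$ and $K_c(\vec u_0)>0$,
the solution is global and scatters in both time directions. Moreover,
\begin{equation}\label{log}
\int_\R\|u(t)\|_{L^\infty}^p\,dt\le C_{p,c}\,
\log\frac{2S_c(\vec Q_c)}{S_c(\vec Q_c)-S_c(\vec u_0)},
\end{equation}
and the logarithmic rate is optimal.
\item[\textup{(2)}] If $S_c(\vec u_0)=S_c(\vec Q_c)$ and $K_c(\vec u_0)>0$,
the solution is global. In each time direction it either scatters or
approaches a wave $\pm\vec Q_c(x-ct-a)$, with $a$ fixed, exponentially
fast in $X^1$. It scatters in at least one direction.
\item[\textup{(3)}] If $S_c(\vec u_0)<S_c(\vec Q_c)$, $K_c(\vec u_0)<0$ and
$c^2\le p/(p+5)$, the solution blows up in finite time in both directions.
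\end{enumerate}
\end{thm}

Part (2) and the bound \eqref{log} are counterparts of results of
Duyckaerts and Merle for energy-critical equations \cite{DM1,DM2}.

\begin{Remark}[Energy and momentum]
For $p>4$ the momentum
$\mathcal P(\vec Q_c)=-c(1-c^2)^{2/p-1/2}\|Q\|_{L^2}^2$ takes each real
value exactly once. Given $\vec u_0$, choose $c$ with
$\mathcal P(\vec Q_c)=\mathcal P(\vec u_0)$. The action condition in
Theorem~\ref{thm2}(1) then reads $E(\vec u_0)<E(\vec Q_c)$. The threshold
is therefore the whole curve traced by the traveling waves in the
momentum--energy plane. Along this curve the energy is unbounded.
Theorem~\ref{thm1} covers the curve up to energies of about
$\sqrt{p/5}\,E(\vec Q)$.
\end{Remark}

\begin{Remark}[Scope]
The constant $p_0$ is effective, but our estimates make it very large and
we do not compute it. For $6-\varrho<p<p_0$ the problem for general data
remains open. We do not prove blow-up for $c^2>p/(p+5)$. In the trapped
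case we assert orbital closeness only.
\end{Remark}

\subsection{Outline of the proofs}
\noindent\textit{Sub-threshold scattering.}
After passing to the frame of the wave and rescaling, the system becomes
$\partial_t\vec u=\mathcal A\nabla E(\vec u)$. Here $\nabla E$ is the
gradient in $X^1$, and $\mathcal A$ is a skew-adjoint operator which
carries all the dependence on $c$. The free equation is
$\partial_t\vec u=\mathcal A\vec u$. Put
$n=\|u\|_{L^{p+2}}^{p+2}/\|Q\|_{L^{p+2}}^{p+2}$, so that $n<1$ in the
potential well. The sharp Sobolev inequality implies that, in the whole
well,
\begin{equation}\label{intro:cone}
\nabla E(\vec u)=(1-n)\Bigl[\vec u+O_{X^1}\bigl(p^{-1/2}n^{1/4}\bigr)\Bigr].
\end{equation}
The nonlinearity is not small, since at $\vec Q$ it cancels the linear
term exactly. However, by \eqref{intro:cone} its main effect is to slow
down the free flow by the factor $1-n$.

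A functional which decreases along the free flow still decreases after
such a time change. Following the construction of the quartic functional
in \cite[Section~3.3]{LWZ}, we obtain one by integrating a spacetime
density of the free evolution against the sign of time. In \cite{LWZ} the
entire nonlinearity is treated as an error, which cannot succeed near
$\vec Q$. Here only the remainder in \eqref{intro:cone} is an error. It
loses derivatives, so we define the functional $\V$ in a weak norm, and
the large power pays for the resulting interpolation. The outcome is
\[
\frac d{dt}\V(\vec u(t))\le-c_0(1-n)\|u(t)\|_{L^\infty}^{72}
\]
with an absolute constant $c_0>0$. Scattering follows by integration.

\medskip\noindent\textit{Global dynamics and the one-pass argument.}
The monotonicity persists slightly above the threshold, outside a small
neighborhood of the waves. Since $\V$ vanishes on the waves, a solution
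cannot make a long excursion into $\{n<1\}$ and return. In $\{n>1\}$ we
use the regularized virial functionals of \cite{LWZ} and the concavity
method of Levine \cite{Le}. The moving frame adds one term to these
identities, and this term is the source of the restriction
$c^2\le p/(p+5)$.

\subsubsection*{Notation}
\begin{itemize}
\itemsep0em
\item $\|\cdot\|$ is the norm of $X^1$, with
$\|\vec u\|^2=\|\partial_xu\|_{L^2}^2+\|u\|_{L^2}^2+\|v\|_{L^2}^2$.
The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.
\item $\lambda(\xi)=(1+\xi^2)^{1/2}$ and $\Lambda=(1-\partial_x^2)^{1/2}$.
Other Fourier multipliers are denoted by their symbols. The projection
onto $|\xi|\le r$ is $\Pi_r$.
\item $\theta=2/(p+2)$. We take $p_0$ so large that $\theta\le1/500$. The
only other condition on $p_0$ appears in Proposition~\ref{pro:mono}.
\item A constant is called \emph{absolute} if it is independent of $p$ and
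$c$. All other constants may depend on $p$ and on a lower bound for
$1-c^2$. When $c^2\le p/(p+5)$ they depend on $p$ alone.
\end{itemize}

\section{Preliminaries}
\subsection{The moving frame}
The symmetry $(u,v)(t,x)\mapsto(u,-v)(t,-x)$ exchanges $c$ and $-c$, so we
assume $0\le c<1$. Set
\[
\kappa=\sqrt{1-c^2},\qquad b=c/\kappa,
\]
and define $(U,V)$ by
\[
u=\kappa^{2/p}U\bigl(\kappa^2t,\kappa(x-ct)\bigr),\qquad
v+cu=\kappa^{1+2/p}V\bigl(\kappa^2t,\kappa(x-ct)\bigr).
\]
We substitute in \eqref{sys} and rename $(U,V)$ as $(u,v)$. This gives
\begin{equation}\label{frame}
\partial_tu=\partial_xv,\qquad
\partial_tv=\partial_x\bigl(2bv+\Lambda^2u-f(u)\bigr).
\end{equation}
The change of variables is linear and sends free solutions to free
solutions. At each time it is an isomorphism of $X^1$, with bounds
depending only on $\kappa$. It turns $\vec Q_c(x-ct)$ into the stationary
solution $\vec Q$, and it turns $S_c$ and $K_c$ into $\kappa^{1+4/p}E$ and
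$\kappa^{1+4/p}K_0$. The condition $c^2\le p/(p+5)$ becomes $b^2\le p/5$.
\emph{From now on, a solution means a solution of \eqref{frame}.}

The system conserves $E$ and can be written as
\begin{equation}\label{grad}
\partial_t\vec u=\mathcal A\nabla E(\vec u),\qquad
\nabla E(\vec u)=\vec u-\bigl(\Lambda^{-2}f(u),0\bigr),
\end{equation}
where $\mathcal A(u,v)=(\partial_xv,\partial_x\Lambda^2u+2b\partial_xv)$
is skew-adjoint on $X^1$. Let $\mathscr R\vec u(x)=\vec u(-x)$. If
$\vec u(t)$ is a solution, then so is $\mathscr R\vec u(-t)$. It therefore
suffices to argue forward in time.

Put $d(\vec u)=\dist_{X^1}(\vec u,\Sigma_0)$. Every $\vec q\in\Sigma_0$ is
stationary, and $\vec u\mapsto(0,-\partial_xf(u))$ is Lipschitz on bounded
subsets of $X^1$. Duhamel's formula and Gronwall's inequality give
$r_0>0$ and $C_0>1$ such that
\begin{equation}\label{gron1}
\|\vec u(t)-\vec q\|\le C_0\|\vec u(t_0)-\vec q\|
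\quad\text{if }|t-t_0|\le1\text{ and }\|\vec u(t_0)-\vec q\|\le r_0.
\end{equation}
We apply this in both time directions and decrease $r_0$ to obtain
\begin{equation}\label{gron2}
C_0^{-1}d(\vec u(t_0))\le d(\vec u(t))\le C_0d(\vec u(t_0))
\quad\text{if }|t-t_0|\le1\text{ and }d(\vec u(t_0))\le r_0.
\end{equation}

\subsection{Dispersive and Strichartz estimates}
Let $\sigma=(b^2+\lambda^2)^{1/2}=(\kappa^{-2}+\xi^2)^{1/2}$, and define
\[
\omega_\pm(\xi)=\xi(b\pm\sigma),\qquad
P_\pm\vec u=\frac{(\sigma\mp b)u\pm v}{2\sigma}.
\]
Using $\sigma^2-b^2=\lambda^2$, one checks that
\begin{equation}\label{diag}
P_+\vec u+P_-\vec u=u,\qquad P_\pm\mathcal A=i\omega_\pm P_\pm.
\end{equation}
The symbols $\omega_\pm$ are odd, so $e^{it\omega_\pm}$ preserves real
functions.

We need to track the dependence on $\kappa$. Note that
$\sigma\ge\max\{b,\lambda,\kappa^{-1}\}$ and $0\le\sigma-b\le\lambda$.
With $\rho=(\lambda^2|\hat u|^2+|\hat v|^2)^{1/2}$, it follows that
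\[
|\widehat{P_-\vec u}|\le\frac{2\rho}\lambda,\qquad
|\widehat{P_+\vec u}|\le\frac\rho\sigma,\qquad
|\omega_-|=\frac{|\xi|\lambda^2}{\sigma+b}\le\kappa\lambda^3,\qquad
|\omega_+|\le2\sigma\lambda.
\]
Hence the operators $W_\pm=\Lambda^{-3}P_\pm$ satisfy
\begin{equation}\label{Wbounds}
\begin{aligned}
\|W_-\vec u\|_{H^1}&\le2\|\vec u\|,&\qquad
\|\omega_-W_-\vec u\|_{H^1}&\le2\kappa\|\vec u\|,\\
\|W_+\vec u\|_{H^1}&\le\kappa\|\vec u\|,&
\|\omega_+W_+\vec u\|_{H^1}&\le2\|\vec u\|.
\end{aligned}
\end{equation}
Each line contains one factor $\kappa$. This factor will cancel the loss
in the next lemma.

\begin{lem}\label{lem:str}
There is an absolute constant $C$ such that, for $h\in H^1(\R)$,
\begin{equation}\label{str}
\iint_{\R^2}|e^{it\omega_\pm}h|^{10}\,dx\,dt\le C\kappa^{-1}\|h\|_{H^1}^{10}.
\end{equation}
Moreover, $\|e^{it\omega_\pm}h\|_{L^\infty}\to0$ as $|t|\to\infty$.
\end{lem}
\begin{proof}
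The argument is standard; compare \cite{KPV}. All constants in it are
absolute. Since $\sigma\le\lambda/\kappa$,
\[
|\omega_\pm''(\xi)|=\frac{|\xi|(3\sigma^2-\xi^2)}{\sigma^3}
\ge\frac{2|\xi|}\sigma\ge\frac{2\kappa|\xi|}\lambda.
\]
Let $h=\sum_Nh_N$, $N\in2^{\mathbb Z}$, be a smooth dyadic decomposition,
and put $\mu_N=\kappa\min\{N,1\}$. By van der Corput's lemma, the kernel of
$e^{it\omega_\pm}$ localized to $|\xi|\sim N$ is $O((\mu_N|t|)^{-1/2})$.
The last assertion follows from this by density. The $TT^*$ argument and
Bernstein's inequality give
\[
\|e^{it\omega_\pm}h_N\|_{L^6_{t,x}}\lesssim\mu_N^{-1/6}\|h_N\|_{L^2},\qquad
\|e^{it\omega_\pm}h_N\|_{L^\infty_{t,x}}\lesssim N^{1/2}\|h_N\|_{L^2}.
\]
The $L^{10}_{t,x}$ norm is therefore
$O(\mu_N^{-1/10}N^{1/5}\|h_N\|_{L^2})$. This is at most
$C\kappa^{-1/10}\min\{N^{1/10},N^{-4/5}\}\|h\|_{H^1}$, which is summable
in $N$.
\end{proof}

\begin{lem}[Scattering criterion]\label{lem:scat}
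Suppose that a solution is bounded in $X^1$ on $[t_0,\infty)$ and that
$\int_{t_0}^\infty\|u\|_{L^\infty}^{72}dt<\infty$. Then it scatters
forward. Every solution which scatters forward satisfies
$\|u(t)\|_{L^{p+2}}\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
We have
$\|\partial_xf(u)\|_{L^2}\le(p+1)\|u\|_{L^\infty}^p\|\partial_xu\|_{L^2}$
and $p\ge72$. The source term in Duhamel's formula thus belongs to
$L^1_tX^1$, and $e^{-t\mathcal A}\vec u(t)$ converges. The second statement
follows from \eqref{diag} and Lemma~\ref{lem:str}, because $P_\pm$ maps
$X^1$ into $H^1$.
\end{proof}

\subsection{Variational structure}
Put $M_Q=\|Q\|_{H^1}^2=\|Q\|_{L^{p+2}}^{p+2}$. The formula for $Q$ gives
\[
2\le2Q(0)^2\le M_Q\le\frac4p\Bigl(\frac{p+2}2\Bigr)^{1+2/p}\le8.
\]
We use three classical properties of the ground state; see \cite{Ca,We}
and \cite[Section~2]{LWZ}.
\begin{enumerate}
\item[(V1)] $\|h\|_{L^{p+2}}\le M_Q^{-(1-\theta)/2}\|h\|_{H^1}$ for all
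$h\in H^1$, with equality for $h=Q$.
\item[(V2)] If $\|h_j\|_{H^1}^2\to M_Q$ and
$\|h_j\|_{L^{p+2}}^{p+2}\to M_Q$, then $d(h_j,0)\to0$.
\item[(V3)] The operator $L=\Lambda^2-(p+1)Q^p$ satisfies
$\langle Lh,h\rangle\gtrsim\|h\|_{H^1}^2$ whenever $h$ is orthogonal in
$H^1$ to $Q$ and $Q'$.
\end{enumerate}

We describe a state by the two numbers
\[
n=n(\vec u)=\frac{\|u\|_{L^{p+2}}^{p+2}}{M_Q},\qquad
\delta=\delta(\vec u)=\frac{2\bigl(E(\vec u)-E(\vec Q)\bigr)}{M_Q}.
\]
The second one is conserved. Since $E(\vec Q)=(1-\theta)M_Q/2$,
\begin{equation}\label{norm}
\|\vec u\|^2=M_Q\bigl(1+\theta(n-1)+\delta\bigr),\qquad
K_0(\vec u)=M_Q\bigl((1-\theta)(1-n)+\delta\bigr).
\end{equation}
By (V1) we have $\|u\|_{H^1}^2\ge M_Qn^\theta$, and hence
\begin{equation}\label{vbound}
\|v\|_{L^2}^2\le M_Q\bigl(\delta+\Gamma(n)\bigr),\qquad
\Gamma(n)=1+\theta(n-1)-n^\theta.
\end{equation}
Here $\Gamma(1)=\Gamma'(1)=0$ and $\Gamma''$ is decreasing, so
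$\Gamma(n)/(n-1)^2$ is decreasing. This quotient equals $1-\theta$ at $n=0$
and $\theta(1-\theta)/2$ at $n=1$. Consequently
\begin{align}
\delta&\ge-\Gamma(n)\ge-(1-\theta)(n-1)^2&&\text{for all }\vec u,\label{low}\\
\Gamma(n)&\le\theta\min\{\tfrac12(n-1)^2,\ n-1\}&&\text{if }n\ge1.\label{Gam}
\end{align}

The two regions in which we control the dynamics are
\[
\Omega_\pm=\bigl\{\vec u\in X^1:\ \pm(1-n)>0,\quad
\delta\le\theta^2\min\{1,(n-1)^2\}\bigr\}.
\]
The sign agrees with that of $K_0$. By \eqref{norm},
$\|\vec u\|^2\le M_Q\le8$ on $\Omega_+$.

The next lemma is the precise form of \eqref{intro:cone}. Its proof expands
a square and applies the dual Sobolev inequality. Dolbeault and Jankowiak
\cite{DJ} used a computation of this kind to compare the Sobolev and
Hardy--Littlewood--Sobolev deficits.

\begin{lem}[Direction of the energy gradient]\label{lem:cone}
For $\vec u\in\Omega_+$,
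\begin{equation}\label{cone}
\|\nabla E(\vec u)-(1-n)\vec u\|\le5\sqrt\theta\,(1-n)\,n^{1/4}.
\end{equation}
For $\vec u\in\Omega_-$ we have $\|\nabla E(\vec u)\|\le4(n-1)$.
\end{lem}
\begin{proof}
Let $\vec\varphi=(\Lambda^{-2}f(u),0)$. H\"older's inequality and (V1) give
\[
|\langle f(u),h\rangle|\le(M_Qn)^{1-\theta/2}M_Q^{-(1-\theta)/2}\|h\|_{H^1}.
\]
Therefore
\begin{equation}\label{dual}
\|\vec\varphi\|^2=\|f(u)\|_{H^{-1}}^2\le M_Qn^{2-\theta},\qquad
\langle\vec u,\vec\varphi\rangle_{X^1}=M_Qn.
\end{equation}
The vector on the left of \eqref{cone} is $n\vec u-\vec\varphi$. It
vanishes if $n=0$. For $0<n<1$, \eqref{norm} and \eqref{dual} yield
\[
\|n\vec u-\vec\varphi\|^2\le
M_Qn^2\bigl[\delta+n^{-\theta}-1+\theta(n-1)\bigr].
\]
We use Taylor's formula and the inequality $s-n\le s(1-n)$, valid for
$s\le1$:
\[
n^{-\theta}-1+\theta(n-1)
=\theta(1+\theta)\int_n^1(s-n)s^{-2-\theta}\,ds
\le2\theta(1-n)^2n^{-1-\theta}.
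\]
Since $\delta\le\theta^2(1-n)^2$, we conclude that
$\|n\vec u-\vec\varphi\|^2\le3\theta M_Q(1-n)^2n^{1/2}$. This proves
\eqref{cone}.

For $n>1$ the same two relations give
\[
\|\vec u-\vec\varphi\|^2\le
M_Q\bigl[\delta+n^{2-\theta}-1-(2-\theta)(n-1)\bigr]
\le M_Q\bigl[\delta+(n-1)^2\bigr].
\]
On $\Omega_-$ the right side is at most $16(n-1)^2$.
\end{proof}

We also need a stability estimate of Bianchi--Egnell type \cite{BE}. Its
constant depends on $p$ and plays no part in the choice of $p_0$.

\begin{lem}\label{lem:dist}
If $n\le2$ and $\delta\le1$, then $d(\vec u)^2\lesssim\delta+(n-1)^2$.
If $d(\vec u)\le1$, then $|n-1|+|\delta|^{1/2}\lesssim d(\vec u)$.
\end{lem}
\begin{proof}
The second statement is Taylor's formula, since $\nabla E=0$ on
$\Sigma_0$. Suppose that the first one fails. Then there is a sequence
$\vec u_j$, bounded by \eqref{norm}, such that $d_j=d(\vec u_j)>0$ and
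$\delta_j+(n_j-1)^2=o(d_j^2)$. By \eqref{low},
\[
n_j-1=o(d_j),\qquad\delta_j=o(d_j^2).
\]
Now \eqref{norm}, \eqref{vbound} and (V2) show that $d_j\to0$. After a
translation and a change of sign, we may write
$\vec u_j=\vec Q+(h_j,v_j)$, where $\|(h_j,v_j)\|=d_j$ and
$\langle h_j,Q'\rangle_{H^1}=0$. Expanding $n_j$ gives
$\langle h_j,Q\rangle_{H^1}=\langle h_j,Q^{p+1}\rangle=o(d_j)$. By (V3),
\[
M_Q\delta_j=\langle Lh_j,h_j\rangle+\|v_j\|_{L^2}^2+o(d_j^2)\gtrsim d_j^2,
\]
which is a contradiction.
\end{proof}

In particular,
\begin{equation}\label{dn}
d(\vec u)\lesssim|n-1|\qquad\text{if }\vec u\in\Omega_+\cup\Omega_-
\text{ and }n\le2.
\end{equation}
We decrease $r_0$ so that $d(\vec u)\le C_0r_0$ implies $1/2\le n\le2$.

\section{Dynamics below and at the threshold}
\subsection{A monotonicity formula in the positive region}
For real $w\in H^1$ and $\vec u\in X^1$, define
\[
\Phi_\pm(w)=\frac12\iint_{\R^2}\sgn(s)\,(e^{is\omega_\pm}w)^{10}\,dx\,ds,
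\qquad
\V(\vec u)=\Phi_+(W_+\vec u)+\Phi_-(W_-\vec u).
\]
By \eqref{str} and H\"older's inequality, $\Phi_\pm$ is a continuous
homogeneous polynomial of degree ten on $H^1$. Its derivative satisfies
\begin{equation}\label{dPhi}
|\Phi_\pm'(w)h|\le C\kappa^{-1}\|w\|_{H^1}^9\|h\|_{H^1}
\end{equation}
with an absolute constant. Thus $\V$ is Lipschitz on bounded subsets of
$X^1$. It is invariant under translations and under
$\vec u\mapsto-\vec u$. Reflection in $x$ commutes with $W_\pm$ and reverses
the sign of $\omega_\pm$, so $\V(\mathscr R\vec u)=-\V(\vec u)$. It follows
that $\V$ vanishes on $\Sigma_0$ and on all multiples of $\vec Q$. Together
with \eqref{dn}, this gives
\begin{equation}\label{Vsmall}
|\V(\vec u)|\lesssim d(\vec u)\lesssim1-n\qquad(\vec u\in\Omega_+).
\end{equation}

\begin{pro}[Monotonicity]\label{pro:mono}
There are absolute constants $p_0,c_0>0$ such that, for $p\ge p_0$ and every
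$b\ge0$, each solution satisfies
\begin{equation}\label{mono}
-\frac d{dt}\V(\vec u(t))\ge c_0(1-n)\|u(t)\|_{L^\infty}^{72}
\ge c_0(1-n)\,n^{1/4}
\end{equation}
at all times when $\vec u(t)\in\Omega_+$.
\end{pro}
\begin{proof}
All constants in this proof are absolute. Write $A=\|u\|_{L^\infty}$,
$w_\pm=W_\pm\vec u$ and $\vec g=\nabla E(\vec u)-(1-n)\vec u$.

\medskip\noindent\textit{Step 1: the derivative.}
By \eqref{grad} and \eqref{diag},
\[
\partial_tw_\pm=(1-n)\,i\omega_\pm w_\pm+i\omega_\pm W_\pm\vec g.
\]
Both terms on the right are continuous in time with values in $H^1$, by
\eqref{Wbounds}. Hence $w_\pm$ is $C^1$ in $H^1$, and the chain rule applies
at energy regularity. A shift in the variable $s$ gives
\[
\Phi_\pm(e^{i\tau\omega_\pm}w)-\Phi_\pm(w)
=-\int_0^\tau\|e^{is\omega_\pm}w\|_{L^{10}}^{10}\,ds.
\]
Differentiating at $\tau=0$, we find
$\Phi_\pm'(w_\pm)\,i\omega_\pm w_\pm=-\|w_\pm\|_{L^{10}}^{10}$. Therefore
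\begin{equation}\label{deriv}
\frac d{dt}\V(\vec u)=-(1-n)\sum_\pm\|w_\pm\|_{L^{10}}^{10}+\mathcal E,
\qquad
\mathcal E=\sum_\pm\Phi_\pm'(w_\pm)\,i\omega_\pm W_\pm\vec g.
\end{equation}

\medskip\noindent\textit{Step 2: the main term.}
On $\Omega_+$ we have $A\le\|u\|_{H^1}\le3$. Split $u$ smoothly at a
frequency $N\ge1$. Bernstein's inequality for the low part and the
Cauchy--Schwarz inequality for the high part give
\[
A\le CN^{31/10}\|\Lambda^{-3}u\|_{L^{10}}+CN^{-1/2},
\]
where we may assume $C\ge2$. If $A>0$, take $N=(2C/A)^2\ge1$. This yields
$\|\Lambda^{-3}u\|_{L^{10}}\gtrsim A^{36/5}$. Since
$w_++w_-=\Lambda^{-3}u$, there is $c_0>0$ such that
\begin{equation}\label{main}
\sum_\pm\|w_\pm\|_{L^{10}}^{10}\ge2c_0A^{72}.
\end{equation}

\medskip\noindent\textit{Step 3: the error.}
By \eqref{dPhi}, \eqref{Wbounds} and Lemma~\ref{lem:cone},
\[
|\mathcal E|\le C\kappa^{-1}(\kappa+\kappa^9)\|\vec u\|^9\|\vec g\|
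\le C'\sqrt\theta\,(1-n)\,n^{1/4}.
\]
On $\Omega_+$ we have $n<1$ and $n\le A^p\|u\|_{L^2}^2/M_Q\le A^p$. Since
$p\ge288$,
\[
n^{1/4}\le\min\{1,A^{p/4}\}\le A^{72}.
\]
We now fix $p_0$ so large that $C'\sqrt\theta\le c_0$ for $p\ge p_0$. Then
\eqref{mono} follows from \eqref{deriv} and \eqref{main}.
\end{proof}

In the rest of the paper, $p\ge p_0$.

\subsection{A virial inequality in the negative region}
We use the regularized antiderivative of \cite[Section~3.3]{LWZ}. Given a
solution, a time $t_0$ and $r>0$, put
\begin{equation}\label{Y}
\psi=\Pi_ru(t_0),\qquad
Y(t)=\partial_x^{-1}\bigl(u(t_0)-\psi\bigr)+\int_{t_0}^tv(s)\,ds.
\end{equation}
Then $\partial_tY=v$, $\partial_xY=u-\psi$, and
$\|Y(t_0)\|_{L^2}\le r^{-1}\|u(t_0)\|_{L^2}$. We have
$Y\in C_tH^2\cap C^1_tL^2$ and $v\in C_tL^2\cap C^1_tH^{-2}$. Hence
$\langle Y,v\rangle$ is $C^1$, and \eqref{frame} gives
\begin{equation}\label{vir}
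\frac d{dt}\langle Y,v\rangle
=2\|v\|_{L^2}^2-K_0(\vec u)-2b\langle u,v\rangle
+\bigl\langle\psi,\,2bv+\Lambda^2u-f(u)\bigr\rangle.
\end{equation}

\begin{lem}\label{lem:neg}
Let $b^2\le p/5$. There is $\rho_0=\rho_0(p)>0$ such that, if
$\|\psi\|_{H^1}\le\rho_0$ and $\vec u(t)\in\Omega_-$, then
\[
\frac d{dt}\langle Y,v\rangle\ge2\|v\|_{L^2}^2+\frac{n-1}{10},
\qquad\|v\|_{L^2}^2\le n-1.
\]
\end{lem}
\begin{proof}
Put $z=n-1>0$. On $\Omega_-$ we have $\delta\le\theta^2\min\{z,z^2\}$. By
\eqref{norm}, \eqref{vbound} and \eqref{Gam},
\[
\frac{\|\vec u\|^2}{M_Q}\le1+(\theta+\theta^2)z,\qquad
\frac{\|v\|_{L^2}^2}{M_Q}\le
\min\Bigl\{\Bigl(\frac\theta2+\theta^2\Bigr)z^2,\ (\theta+\theta^2)z\Bigr\}.
\]
In particular $\|v\|_{L^2}^2\le z$. Multiplying the two bounds, we get
\[
\langle u,v\rangle^2\le
M_Q^2\Bigl(\frac\theta2+\theta^2+(\theta+\theta^2)^2\Bigr)z^2
\le M_Q^2\Bigl(\frac\theta2+3\theta^2\Bigr)z^2.
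\]
Since $4b^2\le8/(5\theta)$ and $\theta\le1/500$, it follows that
$2b|\langle u,v\rangle|\le\frac9{10}M_Qz$. On the other hand, \eqref{norm}
gives $-K_0(\vec u)\ge\frac{99}{100}M_Qz$. As $M_Q\ge2$,
\[
-K_0(\vec u)-2b\langle u,v\rangle\ge z/6.
\]
The last term in \eqref{vir} is at most
$(1+2b)\|\psi\|_{H^1}\|\nabla E(\vec u)\|$ in absolute value. By
Lemma~\ref{lem:cone}, this is at most $z/15$ if $\rho_0$ is small.
\end{proof}

\begin{lem}[Blow-up]\label{lem:blow}
Let $b^2\le p/5$. Suppose that $\vec u(t)\in\Omega_-$ and $n\ge1+z_0$ on
$[t_0,T^+)$, for some $z_0>0$. Then $T^+<\infty$.
\end{lem}
\begin{proof}
Choose $r$ so small that $\|\psi\|_{H^1}\le\rho_0$, and put
$h=\frac12\|Y\|_{L^2}^2$. Then $h'=\langle Y,v\rangle$, so
$(h')^2\le2h\|v\|_{L^2}^2$. Lemma~\ref{lem:neg} gives
\[
h''\ge\frac{z_0}{10},\qquad
hh''\ge\frac{21}{10}h\|v\|_{L^2}^2\ge\frac{21}{20}(h')^2.
\]
If $T^+=\infty$, the first inequality makes $h$ and $h'$ positive for large
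$t$. By the second, $h^{-1/20}$ is then positive, strictly decreasing and
concave on a half-line. No such function exists.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
In all three parts, $\delta\le0$ and $\vec u_0\notin\Sigma_0$. If $n=1$ at
some time, then $\vec u\in\Sigma_0$ at that time by Lemma~\ref{lem:dist}.
Uniqueness excludes this, so the sign of $1-n$ is preserved. If
$K_0(\vec u_0)>0$, then $n<1$ by \eqref{norm}. The solution then stays in
the bounded set $\Omega_+$ and is global. If $K_0(\vec u_0)<0$, then $n>1$,
because $K_0\ge M_Q(n^\theta-n)$. The solution then stays in $\Omega_-$.

\medskip\noindent\textit{Part (1).}
Here $\delta<0$. By \eqref{low} and \eqref{Vsmall},
$(\V^2+|\delta|)^{1/2}\lesssim1-n$. Proposition~\ref{pro:mono} gives
\[
\|u(t)\|_{L^\infty}^{72}\lesssim
-\frac d{dt}\operatorname{arsinh}\frac{\V(\vec u(t))}{|\delta|^{1/2}}.
\]
Since $\V$ is bounded on $\Omega_+$ and $|\delta|\le1-\theta$, integration
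yields
\[
\int_\R\|u(t)\|_{L^\infty}^{72}\,dt\lesssim\log\frac{2(1-\theta)}{|\delta|}.
\]
The solution scatters by Lemma~\ref{lem:scat}. As $\|u\|_{L^\infty}\le3$,
we obtain \eqref{log} on returning to the original variables.

For optimality, take the data $(1-s)\vec Q$ with $s\downarrow0$. They
satisfy $K_0>0$ and $-\delta\sim s^2$. By iterating \eqref{gron1}, we see
that the solution stays within $r_0$ of $\vec Q$ for a time
$\gtrsim\log(1/s)$. During this time $\|u\|_{L^\infty}^p\ge n\ge1/2$.

\medskip\noindent\textit{Part (2).}
Here $\delta=0$. By \eqref{mono}, the functions
$(1-n)\|u\|_{L^\infty}^{72}$ and $(1-n)n^{1/4}$ are integrable on $\R$.
The derivative
\[
\frac{dn}{dt}=-\frac{p+2}{M_Q}\langle\partial_xf(u),v\rangle
\]
is bounded, so $(1-n)n^{1/4}$ is uniformly continuous and tends to zero.
Hence $n\to0$ or $n\to1$ as $t\to\infty$. In the first case the solution
scatters by Lemma~\ref{lem:scat}.

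In the second case $\V(\vec u(t))\to0$ by \eqref{Vsmall}. For large $t$,
\[
F(t):=\int_t^\infty(1-n)\,ds\lesssim\V(\vec u(t))\lesssim1-n(t)=-F'(t).
\]
Thus $F(t)=O(e^{-\gamma t})$ for some $\gamma>0$. By \eqref{gron2} and
\eqref{dn},
\[
d(\vec u(t))\lesssim\int_t^{t+1}d(\vec u(s))\,ds\lesssim F(t).
\]
For large integers $k$, let $\vec q_k\in\Sigma_0$ be nearest to
$\vec u(k)$. By \eqref{gron1}, $\|\vec u(t)-\vec q_k\|=O(e^{-\gamma k})$ on
$[k,k+1]$. In particular $\|\vec q_{k+1}-\vec q_k\|=O(e^{-\gamma k})$. So
$\vec u(t)$ converges exponentially to a single element of $\Sigma_0$.

Finally, $n$ cannot tend to $1$ in both time directions. Otherwise the
nonincreasing function $\V(\vec u(t))$ would vanish identically, contrary
to \eqref{mono}.

\medskip\noindent\textit{Part (3).}
By \eqref{low}, $n\ge1+|\delta|^{1/2}$ throughout the lifespan. We apply
Lemma~\ref{lem:blow} in both time directions.\qed

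\section{Local dynamics near the traveling wave}
In this section and the next, $b^2\le p/5$. Let $0<R\le1/2$, and consider
states with $\delta\le\theta^2R^2$. Such a state belongs to $\Omega_+$ if
$n\le1-R$, and to $\Omega_-$ if $n\ge1+R$. The two regions are joined by
the set
\[
\mathcal N_R=\{\vec u\in X^1:\ \delta\le\theta^2R^2,\ |n-1|\le R\}.
\]
By Lemma~\ref{lem:dist}, there is $C_1>0$ such that
\begin{equation}\label{neck}
d(\vec u)\le C_1R\qquad(\vec u\in\mathcal N_R).
\end{equation}

\begin{pro}[One-pass]\label{pro:one}
There are $R_0>0$ and $C_2>C_1$, depending only on $p$ and satisfying
$C_2R_0\le r_0$, with the following property. If $0<R\le R_0$ and a
solution belongs to $\mathcal N_R$ at two times $t_0<t_1$, then
\[
d(\vec u(t))\le C_2R\qquad(t_0\le t\le t_1).
\]
\end{pro}
\begin{proof}
In view of \eqref{neck}, it suffices to treat one component of the set of
times at which $|n-1|>R$. We may therefore assume that $|n-1|=R$ at $t_0$
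and $t_1$, and that $|n-1|>R$ in between.

\medskip\noindent\textbf{Case 1.} Suppose $n<1$ on $[t_0,t_1]$.
By \eqref{mono} and \eqref{Vsmall},
\begin{equation}\label{case1}
\int_{t_0}^{t_1}(1-n)\,n^{1/4}\,dt
\lesssim|\V(\vec u(t_0))|+|\V(\vec u(t_1))|\lesssim R.
\end{equation}

\medskip\noindent\textbf{Case 2.} Suppose $n>1$ on $[t_0,t_1]$.
Fix $r=r(p)$ with $\|\Pi_rQ\|_{H^1}\le\rho_0/2$, and define $\psi$ and $Y$
by \eqref{Y}. For small $R_0$, \eqref{neck} ensures that
$\|\psi\|_{H^1}\le\rho_0$. As in \cite[Section~4.2]{LWZ}, consider
\[
\mathcal T(t)=\langle Y(t),v(t)-v(t_1)\rangle.
\]
We have $\|v(t_j)\|_{L^2}\le C_1R$ for $j=0,1$. Thus
$|\mathcal T(t_0)|\lesssim R$, while $\mathcal T(t_1)=0$. By
Lemma~\ref{lem:neg} and $n-1\ge R$,
\[
\mathcal T'\ge2\|v\|_{L^2}^2-C_1R\|v\|_{L^2}+\frac{n-1}{10}
\ge\frac{n-1}{10}-\frac{C_1^2R^2}8\ge\frac{n-1}{20},
\]
provided $R_0$ is small. Hence
\begin{equation}\label{case2}
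\int_{t_0}^{t_1}(n-1)\,dt\lesssim R.
\end{equation}

\medskip
We now treat the two cases together. Let $J$ be the set of
$t\in[t_0,t_1]$ with $d(\vec u(t))\le C_0r_0$. On $J$ we have
$1/2\le n\le2$. Combining \eqref{dn} with \eqref{case1} or \eqref{case2},
we obtain a constant $C_3=C_3(p)$ such that
\begin{equation}\label{Jint}
\int_Jd(\vec u(t))\,dt\le C_3R.
\end{equation}
Take $C_2>C_0\max\{C_1,C_3\}$, and decrease $R_0$ so that $C_2R_0\le r_0$.
If the conclusion failed, then $d(\vec u(t_*))=C_2R$ at some
$t_*\in(t_0,t_1)$. By \eqref{gron2},
\[
\max\{C_1,C_3\}R<d(\vec u(t))\le C_0r_0\qquad(|t-t_*|\le1).
\]
By \eqref{neck}, the interval $[t_*-1,t_*+1]$ contains neither $t_0$ nor
$t_1$. It therefore lies in $J$, which contradicts \eqref{Jint}.
\end{proof}

\section{Dynamics slightly above the threshold}
\subsection{Proof of the trichotomy in Theorem \ref{thm1}}
In the moving frame, the hypothesis of the theorem implies
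$\delta\le\theta^2R^2$ with $R=C\varepsilon$, where $C$ depends only on
$p$. Choose $\varepsilon_0$ so that $R\le R_0$, and let
\[
Z=\{t\in[0,T^+):\vec u(t)\in\mathcal N_R\}.
\]

Suppose first that $Z$ is nonempty and $\sup Z=T^+$. By
Proposition~\ref{pro:one}, $d(\vec u(t))\le C_2R$ for all $t\ge\min Z$.
The solution is bounded, so $T^+=\infty$, and it is trapped.

Otherwise there is $t_0$ such that one of the following holds on all of
$[t_0,T^+)$.
\begin{itemize}
\item $n<1-R$. The solution stays in $\Omega_+$, so $T^+=\infty$ and $\V$
is bounded along it. By \eqref{mono},
$\int_{t_0}^\infty\|u\|_{L^\infty}^{72}dt\lesssim R^{-1}$. The solution
scatters by Lemma~\ref{lem:scat}.
\item $n>1+R$. The solution stays in $\Omega_-$, and it blows up in finite
time by Lemma~\ref{lem:blow}.
\end{itemize}

The three behaviors exclude one another. Indeed, $n\to0$ for a scattering
solution, whereas $n\ge1/2$ at large times for a trapped one if
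$\varepsilon_0$ is small. The backward statement follows by applying the
forward one to $\mathscr R\vec u(-t)$.\qed

\medskip
We record a consequence for solutions which start in $\mathcal N_R$. If
$d(\vec u(t))>C_2R$ at some $t>0$, then by Proposition~\ref{pro:one} the
solution avoids $\mathcal N_R$ from that time on. Conversely, $n\to0$ in
the case of scattering, and $n\to\infty$ in the case of blow-up by
\eqref{norm}. Hence, for data in $\mathcal N_R$,
\begin{equation}\label{crit}
\begin{aligned}
\text{forward scattering}&\iff d>C_2R\text{ and }n<1\text{ at some }t>0,\\
\text{forward blow-up}&\iff d>C_2R\text{ and }n>1\text{ at some }t>0.
\end{aligned}
\end{equation}
By continuous dependence, both sets of data are relatively open in
$\mathcal N_R$.

\subsection{Realization of the nine two-sided behaviors}
It remains to prove the last assertion of Theorem~\ref{thm1}. We find a
growing direction by linearizing the monotonicity formula. Let $G(t)$ be
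the group obtained by linearizing \eqref{frame} at $\vec Q$, and let $\ell$
be the derivative of $n$ at $\vec Q$. On any bounded time interval, the
solution with data $\vec Q+\vec\eta$ satisfies
\begin{equation}\label{lin}
\vec u(t)=\vec Q+G(t)\vec\eta+O(\|\vec\eta\|^2),\qquad
n-1=\ell(G(t)\vec\eta)+O(\|\vec\eta\|^2)
\end{equation}
as $\vec\eta\to0$. The symmetries give
\[
G(t)\partial_x\vec Q=\partial_x\vec Q,\quad
\ell(\partial_x\vec Q)=0,\quad
G(t)\mathscr R=\mathscr RG(-t),\quad
\ell\circ\mathscr R=\ell.
\]

Put $y(t)=\ell(G(t)\vec Q)$, so that $y(0)=p+2$. For small $s>0$, the
solution with data $(1-s)\vec Q$ stays in $\Omega_+$, and $\V$ vanishes at
its initial value. By \eqref{mono} and \eqref{Vsmall}, for $t\ge0$,
\[
d(\vec u(t))+\int_0^t(1-n)\,n^{1/4}\,d\tau\lesssim1-n(t).
\]
Divide by $s$ and let $s\downarrow0$. By \eqref{lin},
\begin{equation}\label{ylin}
\dist_{X^1}\bigl(G(t)\vec Q,\ \R\,\partial_x\vec Q\bigr)
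+\int_0^ty(\tau)\,d\tau\lesssim y(t),\qquad y(t)\ge0,
\end{equation}
with a constant independent of $t$. Thus $y$ grows at least exponentially.
In particular $y(2T)/y(T)$ is unbounded as $T\to\infty$.

Choose $T$ such that $y(T)\ge y(0)$ and $B=y(2T)/y(T)$ is large. By
\eqref{ylin}, there is $a\in\R$ for which
\[
\vec\eta=\frac{G(T)\vec Q-a\,\partial_x\vec Q}{y(T)}
\]
is bounded in $X^1$ independently of $T$. It satisfies
\[
\ell(G(T)\vec\eta)=B,\qquad0<\ell(G(-T)\vec\eta)\le1.
\]
Consider the square of initial data
\[
\vec Q+s(\alpha\vec\eta+\beta\mathscr R\vec\eta),\qquad
|\alpha|\le1,\quad|\beta|\le1.
\]
For small $s>0$, Lemma~\ref{lem:dist} places the square in $\mathcal N_R$
with $R=C_4s$, where $C_4$ is independent of $T$. By \eqref{lin},
\[
|n(T)-1-\alpha Bs|\le2s,\qquad|n(-T)-1-\beta Bs|\le2s.
\]
Recall that $|n-1|\lesssim d$ near $\Sigma_0$. We fix $B$ sufficiently
large and then take $s$ small. Then $d(\vec u(T))>C_2R$ when
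$\alpha=\pm1$, and $d(\vec u(-T))>C_2R$ when $\beta=\pm1$.

By \eqref{crit}, the solution scatters forward on the side $\alpha=-1$ and
blows up forward on the side $\alpha=1$. In the same way, it scatters
backward on $\beta=-1$ and blows up backward on $\beta=1$. The four corners
realize the four pairs without trapping.

Each of the sides $\beta=\pm1$ is connected and meets both of the disjoint
open sets in \eqref{crit}. It must therefore contain a forward trapped
datum. Likewise, each of the sides $\alpha=\pm1$ contains a backward
trapped datum. This gives four more pairs. The ninth is realized by the
wave itself, and also by the waves of nearby speeds. Since $s$ is
arbitrarily small, the proof of Theorem~\ref{thm1} is complete.\qed

\end{document}
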